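\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Three tours from one flow:\\ Four-thirds beyond half-integral cycle cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-thirds conjecture for the traveling salesman problem (TSP) says that $\frac43x$ dominates a convex combination of tours for every point $x$ of the subtour polytope. Jin, Klein and Williamson proved this for half-integral points whose hierarchy of tight cuts has only cycle cuts. They asked whether one can allow degree cuts, and whether one can drop half-integrality. We make progress on both questions while keeping the factor $\frac43$.

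First, we prove the conjecture for half-integral points in which cycle cuts are nested arbitrarily with degree cuts of large girth and cyclic connectivity. Second, we show that a cycle cut point with arbitrary entries can be rounded with factor $\frac43+\frac23\tau$. Here $\tau$ is an explicit local parameter, which vanishes on a class strictly larger than the half-integral one. Both results come from a random $\mathbb Z_2^2$-flow, whose three even subgraphs are completed to three tours.

We also determine the order of the loss in the absence of small cyclic cuts. If every cyclic cut of $x$ has value at least $K$, then the factor $1+\frac5K$ suffices, and for odd $K$ the factor $1+\frac1K$ is necessary. This gives asymptotically optimal uniform covers for regular graphs of large cyclic connectivity.
\end{abstract}

\section{Introduction}

The {\bf traveling salesman problem (TSP)} asks for a minimum weight {\em tour} of a graph, that is, a connected spanning multigraph with even degrees. Its standard lower bound is the optimum over the {\em subtour polytope}, which we define in Section \ref{sec:hier}. We write $G_x$ for the support graph of a point $x$ of this polytope. The quality of the bound is the subject of a well-known conjecture \cite{Goe,CV}.

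\begin{conjecture}\label{conj}
For every point $x$ of the subtour polytope, $\frac43x$ dominates a convex combination of tours of $G_x$.
\end{conjecture}

The statement holds with $\frac32$ in place of $\frac43$ \cite{Wol}, and with a constant very slightly below $\frac32$ \cite{KKO22}. Haddadan, Newman and Ravi \cite{HNR} approached the conjecture through {\em uniform covers}: a graph has an $\alpha$-uniform cover if the vector equal to $\alpha$ on all its edges dominates a convex combination of tours. Conjecture \ref{conj} is equivalent to the existence of $\frac8{3k}$-uniform covers for all $k$-regular, $k$-edge-connected multigraphs \cite{CV}. For $k=3$ they obtained $\frac{18}{19}$, which was later lowered to $\frac{17}{18}$ \cite{HN}.

The case $k=4$ is that of {\em half-integral} points, which are conjectured to attain the integrality gap \cite{BS}. For these points, a line of work starting with \cite{KKO20} has reached the factor $1.49776$ \cite{KT}. The factor $\frac43$ is known when the half-edges form disjoint triangles \cite{BC}, and more generally when the multigraph $2x$ decomposes into closed trails of length at most four \cite{Bha}.

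The result closest to ours is due to Jin, Klein and Williamson \cite{JKW}. The tight cuts of $x$ can be arranged in a hierarchy, which breaks $G_x$ into {\em pieces}. If every set in the hierarchy can be split into just two children, then $x$ is a {\em cycle cut point}. Sets that cannot be split in this way are {\em degree cuts}. Jin, Klein and Williamson proved Conjecture \ref{conj} for half-integral cycle cut points. This class contains the standard examples whose integrality gap tends to $\frac43$.

They asked whether their result extends to hierarchies that have degree cuts. One difficulty is that cycle cuts leave no slack, so a degree cut must pass exactly the right parities to the cuts nested inside it. We show how to do this when the piece has no short cycle and no small cyclic cut.

\begin{theorem}\label{thm:half}
Let $x$ be a half-integral point of the subtour polytope. Suppose that $x$ has a hierarchy in which every nonsingleton set either has two children, or has a piece that is cyclically $100$-edge-connected and has girth at least $50$. Then $\frac43x$ dominates a convex combination of tours of $G_x$.
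\end{theorem}

The two kinds of sets may be nested in any order and to any depth. Since the class contains the half-integral cycle cut points, the factor is best possible. We have not optimized the constants $100$ and $50$.

A second question in \cite{JKW} is whether half-integrality can be dropped for cycle cut points. In Section \ref{sec:skew} we define the {\em skew} $\tau\in[0,\frac13]$ of such a point. The edges between two sibling sets have total value one, and they fall into four types according to the children that they join. The skew is zero unless, for some pair of siblings, one type carries more than half of the value while the opposite type is also present.

\begin{theorem}\label{thm:skew}
Let $x$ be a cycle cut point with skew $\tau$. Then $(\frac43+\frac23\tau)x$ dominates a convex combination of tours of $G_x$. Given rational $x$ and its hierarchy, the combination can be found in polynomial time. In particular, Conjecture \ref{conj} holds for all cycle cut points with skew zero.
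\end{theorem}

Our last theorem needs no assumption on the entries of $x$ or on a hierarchy. A cut of $G_x$ is {\em cyclic} if each of its two sides contains a cycle.

\begin{theorem}\label{thm:cyclic}
Let $K\ge2$, and let $x$ be a point of the subtour polytope in which every cyclic cut has value at least $K$. Then $(1+\frac5K)x$ dominates a convex combination of tours of $G_x$. For odd integers $K\geq 3$, the factor cannot be replaced by a number smaller than $1+\frac1K$.
\end{theorem}

Thus a counterexample to Conjecture \ref{conj} must have a cyclic cut of value less than $15$. For uniform covers the proof gives a slightly better bound.

\begin{corollary}\label{cor}
For $k\geq3$, every $k$-regular, $k$-edge-connected, cyclically $\lambda$-edge-connected graph has a $(\frac2k+\frac4\lambda)$-uniform cover.
\end{corollary}

This is at most the conjectured $\frac8{3k}$ when $\lambda\ge6k$, and it tends to the trivial lower bound $\frac2k$.

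Theorems \ref{thm:half} and \ref{thm:skew} are only partial answers to the questions of \cite{JKW}. We do not prove Conjecture \ref{conj} for all half-integral points, nor for all cycle cut points.

\subsection{Outline and Organization}

Section \ref{sec:prelim} contains the notation and tools. The main tool is a flow with values in $\mathbb Z_2^2$. If the flow has nonzero sum on a set of edges, then two of its three even subgraphs meet this set an odd number of times. This replaces the parity probability $\frac23$, which is central in \cite{BC,MS,JKW}, by the condition that a group element be nonzero. As in \cite{JKW}, we process the hierarchy from the top down.

In Section \ref{sec:half} we prove Theorem \ref{thm:half}. We decompose a piece into trails, as in the vertex splittings of \cite{CV,Bha}, and apply Jaeger's construction of nowhere-zero flows from two spanning trees \cite{Jae} to the graph formed by these trails. We then randomize the flow so that few vertices are isolated.

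In Section \ref{sec:beyond} we leave the half-integral case and prove Theorems \ref{thm:skew} and \ref{thm:cyclic}.

\section{Preliminaries and Tools}\label{sec:prelim}

Graphs may have parallel edges. For a vertex set $S$, let $\delta(S)$ be the set of edges with exactly one end in $S$. For a function $y$ on the edges, let $y(F)=\sum_{e\in F}y_e$. An edge set is {\em even} if every vertex has even degree in it. A graph is {\em cyclically $\lambda$-edge-connected} if every cyclic cut has at least $\lambda$ edges.

By the separation theorem, $y\geq0$ dominates a convex combination of tours if and only if, for all weights $w\ge0$, some tour has weight at most $w\cdot y$.

\subsection{The Subtour Polytope and Hierarchies}\label{sec:hier}

Let $|V|\geq3$. The subtour polytope consists of the vectors $x\in[0,1]^{\binom V2}$ with
\[
x(\delta(v))=2\quad(v\in V),\qquad x(\delta(S))\ge2\quad(\emptyset\ne S\subsetneq V).
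\]
A set $S$ is {\em tight} if $x(\delta(S))=2$.

\begin{definition}
A {\em hierarchy} with root $r\in V$ is a laminar family of tight subsets of $V-r$ that contains $V-r$ and all its singletons. The {\em children} of a member $S$ are the maximal members properly contained in it. The {\em ports} of $S$ are the edges of $\delta(S)$, and its {\em bundle} $E_S$ consists of the edges joining different children. We call $S$ {\em binary} if it has two children. A {\em cycle cut point} is a point together with a hierarchy whose nonsingleton members are all binary.
\end{definition}

Only edges of $G_x$ are counted here. The bundles and $\delta(r)$ partition these edges. A multigraph is connected and spanning if it meets $\delta(r)$ and, for each $S$, its edges in $E_S$ connect the children of $S$.

If $S$ is binary with children $A$ and $B$, then tightness gives $x(E_S)=1$, and the ports of $S$ at each child have total value $1$. Applying this to both $S$ and $A$ gives the following.

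\begin{observation}\label{obs:mass}
Let $S$ be binary, and let $A$ be a binary child of $S$ with children $A_0,A_1$. The ports of $S$ at $A_{1-i}$ have the same total value as the edges of $E_S$ at $A_i$.
\end{observation}

For half-integral $x$ we work in the 4-regular multigraph $G$ that has $2x_e$ copies of each edge $e$. The {\em piece} of $S$ is obtained from $G$ by contracting $V\setminus S$ and each child of $S$ to single vertices. It is connected and 4-regular.

\subsection{Flows}

Let $\Gamma=\mathbb Z_2^2$. A {\em flow} is a map $\varphi$ from the edges to $\Gamma$ with $\varphi(\delta(v))=0$ at every vertex. We allow the value zero. A {\em character} is one of the three nonzero linear maps $\chi:\Gamma\to\mathbb Z_2$. For each character, the set $\{e:\chi(\varphi_e)=1\}$ is even. Each nonzero element of $\Gamma$ is mapped to zero by exactly one character.

We construct flows one bundle at a time, from the top down. When we reach $S$, its ports already have values, and $\varphi(\delta(S))=0$. If $S$ is binary with children $A,B$, define
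\[
\sigma(S)=\varphi(\delta(S)\cap\delta(A))=\varphi(\delta(S)\cap\delta(B)).
\]
Any assignment with $\varphi(E_S)=\sigma(S)$ gives $\varphi(\delta(A))=\varphi(\delta(B))=0$. Our aim is to keep $\sigma$ nonzero.

Suppose that $A$ is binary, and let $a_i$ be the sum of $\varphi$ over the ports of $S$ at $A_i$. Call $A_i$ {\em needy} if $a_i=0$ or $\sigma(S)=0$. A pair $e,e'\in E_S$, possibly with $e=e'$, {\em serves} $A$ if every needy child of $A$ is incident with $e$ or $e'$. The same definitions apply to $B$. A child that is not binary counts as served.

\begin{lemma}\label{lem:binary}
For every pair $e,e'\in E_S$ there is an $s\in\Gamma$ with the following property. Give $e$ the value $s$, give $e'$ the value $\sigma(S)+s$, and give the rest of $E_S$ the value zero, adding the two values if $e=e'$. Then $\sigma$ is nonzero on every binary child served by the pair.
\end{lemma}

\begin{proof}
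Let $A$ be such a child. If both edges meet $A_i$, then $A_{1-i}$ is not needy, so $\sigma(A)=a_{1-i}\ne0$ for every $s$. Otherwise $\sigma(A)=a_i+s$, where $e$ meets $A_i$. Hence each of the two children excludes at most one of the four values of $s$.
\end{proof}

\subsection{Connecting an Even Subgraph}

We turn even sets into tours by adding doubled edges. Their weight is given by the following standard consequence of Kruskal's algorithm, recently used for Path TSP in \cite{Li}.

\begin{fact}\label{fact:kruskal}
Let $H$ be a connected graph with weights $w\geq0$, and let $F\subseteq E(H)$. For $B\subseteq E(H)$, let $c(F,B)$ be the number of components of $(V(H),F\cup(E(H)\setminus B))$. The minimum weight of an edge set whose addition makes $(V(H),F)$ connected is
\[
\int_0^\infty\big(c(F,B_t)-1\big)\,dt,\qquad\text{where } B_t=\{e:w_e>t\}.
\]
\end{fact}

We also use three classical theorems, all of which can be found in \cite{Sch}.

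\begin{fact}[Nash-Williams, Tutte]\label{fact:trees}
A $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.
\end{fact}

\begin{fact}[Edmonds and Johnson]\label{fact:join}
The convex hull of the $T$-joins of a graph consists of the vectors $z\in[0,1]^E$ such that
\begin{equation}\label{eq:parity}
\sum_{e\in\delta(S)\setminus W}z_e+\sum_{e\in W}(1-z_e)\ge1
\end{equation}
whenever $S\subseteq V$, $W\subseteq\delta(S)$ and $|S\cap T|+|W|$ is odd.
\end{fact}

\begin{fact}[Edmonds]\label{fact:factor}
Let $f:V\to\mathbb Z_{\ge0}$ and $T=\{v:f(v)\text{ odd}\}$. A vector $z$ is a convex combination of edge sets having degree $f(v)$ at each $v$ if and only if $z(\delta(v))=f(v)$ for all $v$ and $z$ satisfies the conditions of Fact \ref{fact:join}.
\end{fact}

\section{Half-Integral Points}\label{sec:half}

In the next two lemmas, $Q$ is a connected, 4-regular, cyclically $100$-edge-connected graph of girth at least $50$, and $r$ is a vertex of $Q$. In the application $r$ is the contracted exterior of a set. The girth implies that $Q$ is simple and has more than $3^{24}$ vertices.

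\begin{observation}\label{obs:forest}
If a nonempty set $X$ induces a forest in $Q$, then $|\delta(X)|\ge2|X|+2$. Hence every cut with fewer than $100$ edges has a side that induces a forest on at most $48$ vertices.
\end{observation}

\subsection{A Random Flow on a Piece}

\begin{lemma}\label{lem:flow}
Suppose that the four edges at each vertex $v\ne r$ are divided into two pairs, and that the edges of $\delta(r)$ have values in $\Gamma$ with sum zero. These values extend to a random flow $\varphi$ on $Q$ such that, for every $v\ne r$,
\begin{itemize}
\item[(a)] the sum of $\varphi$ over each pair at $v$ is always nonzero, and
\item[(b)] for an independent, uniformly random character $\chi$, the probability that $\chi\circ\varphi$ is constant on $\delta(v)$ is at most $\frac5{24}$.
\end{itemize}
\end{lemma}

\begin{proof}
Following the pairs partitions $E(Q)$ into closed trails that avoid $r$, and two trails that begin and end at $r$. Define a multigraph $L$ whose vertices are these trails. Each vertex $v\neq r$ of $Q$ becomes an edge of $L$, also called $v$, which joins the trails containing its two pairs. This edge may be a loop.

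\begin{claim}
Every cut of $L$ has at least $24$ edges.
\end{claim}

\begin{proof}
Divide the trails into two nonempty classes. Let $Z$ be the set of vertices with one pair in each class, and suppose that $|Z|\le23$. Let $X$ be the set of vertices with both pairs in the first class. Every edge of $\delta(X)$ belongs to the first class and ends in $Z+r$, so $|\delta(X)|\le2|Z|+4\le50$.

A trail of the second class contains a cycle disjoint from $X$. Therefore $X$ induces a forest, and $|X|\le24$ by Observation \ref{obs:forest}. A trail of the first class now contains a cycle on the at most $48$ vertices of $X\cup Z\cup\{r\}$. This contradicts the girth.
\end{proof}

We next describe flows on $Q$ in terms of $L$. In a flow, the two pairs at $v$ have the same sum, which we denote by $\mu(v)$. For a trail $C$, let $b(C)=0$ if $C$ avoids $r$, and otherwise let $b(C)$ be the sum of the given values on its first and last edges. Walking along the trails shows that a map $\mu:E(L)\to\Gamma$ comes from a flow with the given values on $\delta(r)$ if and only if
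\begin{equation}\label{eq:trail}
\mu(\delta_L(C))=b(C)\qquad\text{for every trail }C.
\end{equation}
Since $\sum_Cb(C)=0$, arbitrary values outside a spanning tree of $L$ extend to a solution of \eqref{eq:trail}. This can be done separately for the two coordinates $\mu_1,\mu_2$ of $\mu$.

The same argument applies over $\mathbb Z_2$ with zero values on $\delta(r)$. For an even set $Y$ of $Q-r$, let $\mu_Y(v)$ be the parity of the number of edges of $Y$ in either pair at $v$. The linear map $Y\mapsto\mu_Y$ is onto the cycle space of $L$. Its kernel is spanned by the trails that avoid $r$.

By Fact \ref{fact:trees}, $L$ has twelve edge-disjoint spanning trees, which are empty if $L$ has only one vertex. Choose one of them, $T'$, uniformly at random. Solve \eqref{eq:trail} with $\mu_1=1$ outside $T'$ and, using another of the trees, with $\mu_2=1$ on $T'$. Take a corresponding flow. To its second coordinate, add a uniformly random member of the vector space
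\[
\mathcal Y=\{Y\subseteq E(Q-r): Y\text{ is even and }\mu_Y=0\text{ on }T'\}.
\]
Call the result $\varphi$. We still have $\mu_1=1$ outside $T'$ and $\mu_2=1$ on $T'$, which proves (a).

For (b), fix $v$ with pairs $\{e_1,e_2\}$ and $\{e_3,e_4\}$. Since $Q$ is simple, we may assume that neither $e_1$ nor $e_2$ meets $r$. Let $\ell(Y)=|Y\cap\{e_1,e_3\}|\bmod 2$.

\begin{claim}
With probability at least $\frac34$, we have $v\notin T'$ and there is a $Y_0\in\mathcal Y$ with $\mu_{Y_0}(v)=0$ and $\ell(Y_0)=1$.
\end{claim}

\begin{proof}
The graph $Q-r-v$ is connected. Otherwise one of its components would have a cut of size at most four. By Observation \ref{obs:forest} this component would be a single vertex, with four edges to $\{r,v\}$, but $Q$ is simple. Hence $Q-r$ has a cycle $Y$ through $e_1$ and $e_2$. It satisfies $\mu_Y(v)=0$ and $\ell(Y)=1$.

Fix a tree $T$ among the twelve that does not contain $v$. Then $\mu_Y$ is a sum of fundamental cycles of $T$, none of which contains $v$. So $Y$ is a sum of preimages of these cycles and an element of the kernel. Some summand $Y_0$ has $\ell(Y_0)=1$. The support of $\mu_{Y_0}$ avoids $v$ and has at most one edge $f$ outside $T$. The conclusion holds unless $T'$ is $T$, contains $v$, or contains $f$. This excludes at most three of the twelve choices.
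\end{proof}

If $\chi\circ\varphi$ is constant on $\delta(v)$, then $\chi$ is the unique character $\chi_v$ that vanishes on $\mu(v)$, and $\chi_v(\varphi_{e_1}+\varphi_{e_3})=0$. Fix $T'$ as in the last claim. Then $\mu_1(v)=1$, so $\chi_v((0,1))=1$. Adding $Y_0$ to the second coordinate preserves the distribution of $\varphi$ and the value $\mu(v)$, but changes $\chi_v(\varphi_{e_1}+\varphi_{e_3})$. This quantity is therefore zero with conditional probability $\frac12$. The probability in (b) is thus at most $\frac13(\frac14+\frac34\cdot\frac12)=\frac5{24}$.
\end{proof}

\subsection{From the Flow to a Tour}

\begin{lemma}\label{lem:connect}
Let $F$ be a random even set of $Q$ in which every vertex $v\ne r$ is isolated with probability at most $\frac5{48}$. For all weights $w\ge0$, the restriction of $F$ to $Q-r$ can be made connected and spanning in $Q-r$ by adding edges of expected weight at most $\frac1{12}w(E(Q-r))$.
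\end{lemma}

\begin{proof}
We apply Fact \ref{fact:kruskal} to $Q-r$, which is connected by the argument in the last claim. It suffices to show that $\Ex[c(F,B)]-1\le|B|/12$ for every $B\subseteq E(Q-r)$. Call the components of $Q-r-B$ {\em parts}, and call a vertex set {\em small} if it has at most $48$ vertices.

We first show that there are at most $\frac35|B|$ small parts. Every part has a cut of size at least four in $Q$, and these cuts have total size at most $2|B|+4$. So there are at most $\frac12|B|+1$ parts, which is enough if $|B|\ge10$. If $|B|<10$, there are at most five parts. One of them is not small, so at most $\frac12|B|$ are small.

By Observation \ref{obs:forest}, each component $X$ counted by $c(F,B)$ is of one of three kinds.

If $|\delta_Q(X)|\ge100$, then at least $96$ edges of $B$ leave $X$. There are at most $|B|/48$ such components.

If the complement of $X$ is small, then $X$ contains more than half of the vertices. There is at most one such component.

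If $X$ is small, then $X+r$ induces a forest, by the girth. All edges of $F$ that meet $X$ lie in this forest, and among these edges only $r$ can have odd degree. Hence there are no such edges. So $X$ is a small part whose vertices are isolated in $F$. For each small part, this happens with probability at most $\frac5{48}$.

Adding the three contributions gives
\[
\Ex[c(F,B)]-1\le\frac{|B|}{48}+\frac5{48}\cdot\frac35|B|=\frac{|B|}{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Fix weights $w\ge0$ on the 4-regular multigraph $G$. We must find a tour of weight at most $\frac23w(E(G))$.

We first construct a random flow $\varphi$ on $G$ with $\sigma(S)\ne0$ for every binary $S$. Give two edges at the root the value $(1,0)$ and the other two the value zero. If $V-r$ is binary, take one of the two nonzero edges at each of its children. Then process the sets from the top down.

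If $S$ is binary, its bundle consists of two edges. This pair serves both children. Indeed, if $A_i$ is needy, then $a_{1-i}=\sigma(S)\ne0$. So $S$ has a port at $A_{1-i}$, and by Observation \ref{obs:mass} the bundle has an edge at $A_i$. We assign values by Lemma \ref{lem:binary}.

If $S$ is not binary, we apply Lemma \ref{lem:flow} to its piece. At a binary child $A$, the two pairs are the ports of $A$ at its two children. At other children we choose the pairs arbitrarily. Part (a) gives $\sigma(A)\ne0$ for every binary child.

Now choose a character $\chi$ and a bit $\xi$, uniformly and independently, and put
\[
F=\{e:\chi(\varphi_e)=\xi\}.
\]
Since $G$ is 4-regular, the complement of an even set is even, so $F$ is even. Each edge belongs to $F$ with probability $\frac12$. We add doubled edges as follows.

Let $S$ be binary. Since $\varphi(E_S)=\sigma(S)\neq0$, the set $F$ contains exactly one edge of $E_S$ with probability $\frac23$, and neither edge with probability $\frac16$. In the latter case we add two copies of the cheaper edge, at expected weight at most $\frac16w(E_S)$. We do the same for a pair of edges at the root whose values have nonzero sum.

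Let $S$ be a nonbinary set with children. By Lemma \ref{lem:flow}(b) and the choice of $\xi$, each child is isolated in the piece with probability at most $\frac5{48}$. We add two copies of the edges given by Lemma \ref{lem:connect}, again at expected weight at most $\frac16w(E_S)$.

The result is a tour of expected weight at most $(\frac12+\frac16)w(E(G))=\frac43\,w\cdot x$.
\end{proof}

The construction uses only spanning tree packing, linear algebra over $\mathbb Z_2$ and minimum spanning trees. Given the hierarchy, it is a randomized polynomial-time algorithm.

\section{Beyond Half-Integrality}\label{sec:beyond}

\subsection{Cycle Cut Points}\label{sec:skew}

Let $x$ be a cycle cut point, and let $S$ have children $A$ and $B$. If $A$ is a singleton, put $A_0=A$ and $A_1=\emptyset$, and regard neither set as needy. Do the same for $B$. An edge of $E_S$ has {\em type} $ij$ if it joins $A_i$ to $B_j$. Let $m_{ij}$ be the total value of the edges of type $ij$, so that $\sum m_{ij}=1$.

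\begin{definition}
The {\em skew} of $x$ is the least $\tau\ge0$ such that, in every bundle and for all $i,j$,
\[
m_{ij}\le\tfrac12+\tau\qquad\text{or}\qquad 2m_{1-i,1-j}\le\tau.
\]
\end{definition}

Clearly $\tau\le\frac13$. A bundle contributes no skew if no type has value above $\frac12$, or if its edges have a common end. Half-integral points have skew zero, since there $m_{ij}>\frac12$ forces $m_{ij}=1$.

Points with skew zero need not be convex combinations of half-integral points. For example, on the vertices $r,z,p,u,v,a,b,c,d$, take the values
\[
1:\ rz,uv,ab,cd;\qquad \tfrac34:\ rv,zp;\qquad \tfrac12:\ cu,pb,pd,ac,bd;\qquad \tfrac14:\ ra,zu,pu,av.
\]
The sets $ab$, $cd$, $abcd$, $abcdp$, $uv$, $abcdpuv$ and $V-r$ give a hierarchy with skew zero. On this support, the tight constraints express every value in terms of $t=x_{ra}$, and they give both $x_{ac}=2t$ and $x_{ac}=1-2t$. So the point is a vertex of the subtour polytope.

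A bundle may now have many edges, and we select a pair of them depending on the values already chosen. We allow $\sigma$ to vanish with probability $\tau$. When it vanishes, one well-chosen pair restores both children at once. The next lemma shows that this compensates for the outcomes in which a child cannot be served.

\begin{lemma}\label{lem:select}
Suppose that the ports of $S$ have random values with sum zero, that $\Pr[\varphi_e\ne0]\le2x_e$ for every port $e$, and that $\Pr[\sigma(S)=0]\le\tau$. Then one can select a random pair from $E_S$, depending on these values, such that
\begin{itemize}
\item[(a)] each $e\in E_S$ occurs in the pair at most $2x_e$ times in expectation, and
\item[(b)] each child of $S$ is served with probability at least $1-\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the edges of $E_S$ prices $w_e\ge0$, and give the children penalties $\lambda_A,\lambda_B\ge0$. The cost of a pair is the sum of its two prices and the penalties of the children that it does not serve. By linear programming duality, it suffices to show that the expected cost of a cheapest pair is at most
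\begin{equation}\label{eq:goal}
2\sum_{e\in E_S}w_ex_e+\tau(\lambda_A+\lambda_B).
\end{equation}
Since $x(E_S)=1$, we may subtract the minimum price from all prices. After relabeling, some edge $e^*$ of type $00$ has price zero. Let $w_{ij}$ be the minimum price of an edge of type $ij$, or $\infty$ if there is none. Define
\[
\alpha=\min\{w_{10},w_{11},\lambda_A\},\qquad
\beta=\min\{w_{01},w_{11},\lambda_B\},\qquad
\gamma=\min\{w_{11},\alpha+\beta\}.
\]
Note that $\max\{\alpha,\beta\}\le\gamma\le\alpha+\beta$.

If neither $A_1$ nor $B_1$ is needy, the pair $e^*,e^*$ costs nothing. If only $A_1$ is needy among the two, we achieve cost at most $\alpha$: either pair $e^*$ with a cheapest edge at $A_1$, or take $e^*$ twice and pay $\lambda_A$. Similarly, if only $B_1$ is needy, the cost is at most $\beta$.

If both are needy, the cost is at most $\gamma$. Pairing $e^*$ with an edge of type $11$ costs $w_{11}$. If $\alpha+\beta<w_{11}$, then $\alpha\in\{w_{10},\lambda_A\}$ and $\beta\in\{w_{01},\lambda_B\}$. We then take edges of types $10$ and $01$, replacing either by $e^*$ when the corresponding penalty is cheaper. This costs at most $\alpha+\beta$.

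Let $p$ and $q$ be the probabilities that $A_1$ and $B_1$ are needy, and let $u$ be the probability that at least one of them is. The expected cost is at most
\begin{equation}\label{eq:cost}
(\gamma-\beta)p+(\gamma-\alpha)q+(\alpha+\beta-\gamma)u,
\end{equation}
where all three coefficients are nonnegative.

If $\sigma(S)\ne0$ and $A_1$ is needy, then some port at $A_0$ has a nonzero value. By Observation \ref{obs:mass}, this has probability at most $2(m_{10}+m_{11})$. The same argument applies to $B$, so
\[
p\le2(m_{10}+m_{11})+\tau,\qquad q\le2(m_{01}+m_{11})+\tau.
\]
Put $M=m_{10}+m_{01}+m_{11}$. The union bound gives $u\le2M+2m_{11}+\tau$, and we also have $u\le1=2M+2(m_{00}-\frac12)$. By the definition of skew, one of these two bounds implies
\[
u\le2M+2\tau.
\]
Substituting into \eqref{eq:cost} bounds the expected cost by
\[
2(\alpha m_{10}+\beta m_{01}+\gamma m_{11})+\tau(\alpha+\beta),
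\]
which is at most \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
Select one edge from $r$ to each child of $V-r$, taking $e$ with probability $x_e$. Give both the value $(1,0)$, and give the other edges at $r$ the value zero. The hypotheses of Lemma \ref{lem:select} then hold for $V-r$.

At each nonsingleton set, from the top down, select a pair by Lemma \ref{lem:select} and assign values by Lemma \ref{lem:binary}. This preserves the hypotheses for the nonsingleton children. We end with a flow $\varphi$ such that $\Pr[\sigma(S)=0]\le\tau$ for every $S$.

Regard the two members of each selected pair as distinct copies, each with its own value. For each character $\chi$, start with the copies whose value $\chi$ maps to $1$. This gives three multigraphs with even degrees. We add doubled edges so that each of them meets $\delta(r)$ and every bundle.

Suppose first that $\sigma(S)\ne0$. If both values in the pair are nonzero, then they are different. Each of the three multigraphs already contains a copy, and each copy is used twice in total. If one value is zero, the other copy lies in two of the multigraphs. We add the zero copy twice to the third, and again each copy is used twice in total.

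Suppose next that $\sigma(S)=0$, so that the two values agree. If they are nonzero, both copies lie in two of the multigraphs. If they are zero, we add one copy twice to the first multigraph and the other copy twice to the second. In both cases each copy is used twice, and one multigraph still misses $E_S$. To that one we add two copies of an extra edge, choosing $e\in E_S$ with probability $x_e$.

The expected total multiplicity of $e\in E_S$ in the three multigraphs is therefore at most $2\cdot2x_e+2\tau x_e$.

The two selected edges at $r$ lie in two of the multigraphs, and we add one of them twice to the third. So each $e\in\delta(r)$ has expected total multiplicity at most $4x_e$. We now have three tours, and a uniformly random one has expected incidence vector at most $(\frac43+\frac23\tau)x$.

For the running time, maintain the distribution of partial flows as an explicit list with probabilities. The selection in Lemma \ref{lem:select} is a linear program with one variable for each list entry and pair. It has one equation for each entry, and $|E_S|+2$ further constraints. A basic solution lengthens the list by at most $|E_S|+2$, so the list always has $O(|E(G_x)|)$ entries. The constraint matrix has entries in $\{0,1,2\}$, so each step adds polynomially many bits to a common denominator. Finally, the extra edges of all bundles can be sampled with one shared uniform number in $[0,1]$, which keeps the number of tours polynomial.
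\end{proof}

\subsection{Points without Small Cyclic Cuts}

Here we round $x$ to vertex-disjoint cycles that cover almost all vertices. Throughout this subsection $x$ is as in Theorem \ref{thm:cyclic} and $\epsilon=1/K\le\frac12$.

\begin{lemma}\label{lem:cycles}
The vector $z=(1-\epsilon)x$ is a convex combination of edge sets of $G_x$ in which every degree is $0$ or $2$.
\end{lemma}

\begin{proof}
We first verify \eqref{eq:parity} for $T=\emptyset$. Let $W\subseteq\delta(S)$ have odd size. Every term on the left of \eqref{eq:parity} is at least $\epsilon x_e$, so the inequality holds if $x(\delta(S))\ge K$. Otherwise we may assume that $S$ induces a forest. By passing to a component that meets an odd number of edges of $W$, we may assume that $S$ induces a tree.

Suppose that $S=\{v\}$. If $W=\{e\}$, the left side is $1+z(\delta(v))-2z_e\ge1$. If $|W|\ge3$, it is at least $|W|-z(\delta(v))\ge1$.

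For a general tree, assign each edge of $W$ to its end in $S$. Working inward from the leaves, assign each tree edge to one of its ends so that every vertex receives an odd number of edges. This also succeeds at the last vertex, because $|W|+|S|-1\equiv|S|\pmod 2$. Add the corresponding inequalities for the single vertices. Each tree edge contributes $z_e+(1-z_e)=1$, so the sum is \eqref{eq:parity} for $S$ and $W$.

Thus $z$ is a convex combination of even sets. Attach to each vertex $v$ a triangle $vv'v''$ with two new vertices, and extend $z$ by $z_{vv'}=z_{vv''}=\epsilon$ and $z_{v'v''}=1-\epsilon$. Let $T$ be the set of new vertices. The extended vector is a convex combination of $T$-joins, since on each triangle it is a convex combination of the two paths from $v'$ to $v''$. Its degree is $2$ at old vertices and $1$ at new vertices. Apply Fact \ref{fact:factor} and delete the new vertices.
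\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Fix $w\geq0$ and sample $F$ from Lemma \ref{lem:cycles}. Each vertex is isolated with probability $\epsilon$. We claim that, for every edge set $B$ of $G_x$,
\[
\Ex[c(F,B)]-1\le3\epsilon\,x(B).
\]
Call the components of $G_x-B$ parts. We may assume that there are at least two. The cut constraints then show that there are at most $x(B)$.

Consider the components counted by $c(F,B)$. If such a component induces a forest in $G_x$, then it contains no edge of $F$, so it is a part whose vertices are isolated. The expected number of these components is at most $\epsilon\,x(B)$. If two or more components contain cycles of $G_x$, then each of them has a cyclic cut contained in $B$. So there are at most $\max\{1,2x(B)/K\}$ components of this kind. The claim follows.

By Fact \ref{fact:kruskal}, adding doubled edges turns $F$ into a tour of expected weight at most $(1-\epsilon+6\epsilon)\,w\cdot x$. This proves the upper bound.

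For the lower bound, let $K\ge3$ be odd, and let $R$ be a $K$-regular, $K$-connected graph of girth at least $K$. Such graphs exist \cite{Wor}. Replace each vertex of $R$ by a cycle of length $K$, called a {\em ring}, with one original edge at each ring vertex. Give ring edges the value $\frac12$ and original edges the value $1$. All degrees are then $2$, and every ring that a cut splits contributes at least $1$ to its value.

If both sides of a cut contain a whole ring, take $K$ internally disjoint paths in $R$ between two such rings. Each path passes through a split ring or uses an original edge of the cut, so the cut has value at least $K$.

Otherwise one side $S$ contains no whole ring. It either splits at least two rings, or lies in one ring and has an original edge leaving it, so its cut has value at least $2$. If $S$ contains a cycle, that cycle projects to a closed trail of $R$. Then $S$ splits at least $K$ rings, by the girth. Hence the point is feasible, and all its cyclic cuts have value at least $K$.

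Subdivide every original edge into a path of $N$ edges of value $1$. This preserves both properties. Give path edges weight $1$ and ring edges weight $0$, so that $w\cdot x=N|E(R)|$.

In a tour, the multiplicities along a path have a common parity. An odd path has weight at least $N$. An even path omits at most one edge, so it has weight at least $2N-2$. Since $K$ is odd, each ring is incident with an even path. So at least $|V(R)|/2=|E(R)|/K$ paths are even. Every tour therefore has weight at least $(1+\frac{1-2/N}{K})\,w\cdot x$, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $z$ be $\frac2k$ on every edge. Each term of \eqref{eq:parity} is at least $\frac1k$, and each cut has at least $k$ edges. By Fact \ref{fact:factor}, $z$ is a convex combination of 2-factors. For a 2-factor $F$, every component counted by $c(F,B)$ contains a cycle, so $c(F,B)-1\le2|B|/\lambda$. Fact \ref{fact:kruskal} gives a tour of expected weight at most $(\frac2k+\frac4\lambda)w(E)$.
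\end{proof}

\section{Concluding Remarks}

For half-integral points, the remaining case is that of degree cuts whose pieces have a short cycle or a small cyclic cut. Lemma \ref{lem:flow}(a) needs only two disjoint spanning trees in the graph of trails. Most of the connectivity that we assume is spent on bounding the number of components, so a sharper version of Lemma \ref{lem:connect} would enlarge the class. Flows cannot cover every case in this form. If a piece is the line graph of the Petersen graph and the trails are its triangles, then the graph of trails has no nowhere-zero $\mathbb Z_2^2$-flow. Boyd and Carr \cite{BC} handle such points with perfect matchings, and it would be interesting to combine the two methods.

For cycle cut points, the skew enters only through the bound on $u$ in Lemma \ref{lem:select}. That bound allows $A_1$ and $B_1$ to be needy as often as possible, and in disjoint outcomes. An invariant that rules this out would prove Conjecture \ref{conj} for all cycle cut points.

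Finally, we do not know the right constant in Theorem \ref{thm:cyclic}. The lower bound $1+\frac1K$ equals $\frac43$ at $K=3$, and it is natural to ask whether it is the truth for every odd $K\geq3$.

\end{document}
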